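\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Flow}{\mathrm{Flow}}

\title{Swapping flows: entropy, octahedra, and Barvinok's log-concavity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok asked whether the number of contingency tables, or of integer flows in a network, is log-concave as a function of the margins, for convex combinations of any number of margins. We study this question by exchanging parts of flows. For an arbitrary integer matrix we determine exactly when such an exchange gives a quadratic inequality between weighted counts of lattice points. In networks these inequalities include the rhombus inequalities for hives, and they imply the conjecture whenever the excess varies at no more than four vertices. A second exchange, which redistributes level lines among many flows, proves the conjecture for every planar network, with no restriction on the excesses. We also obtain a log-concavity theorem for degree-constrained subgraphs of nonbipartite graphs. The conjecture for general networks remains open.
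\end{abstract}

\section{Introduction}

A contingency table is a matrix of nonnegative integers with prescribed row sums $R$ and column sums $C$. The number $T(R,C)$ of such tables arises in statistics and, through the RSK correspondence, in the theory of symmetric functions. A table is the same thing as an integer flow in a complete bipartite network, and flows in other networks give other familiar numbers, such as the Kostant partition function. The real flows with given excesses form a polytope, whose volume is log-concave in the excesses by the Brunn--Minkowski inequality. Barvinok~\cite{barvinok} proved that the number of integer flows is log-concave up to an explicit correction factor, and asked whether the factor can be removed. For tables, the question is whether
\[
T\Big(\sum_i \alpha_i R_i,\ \sum_i \alpha_i C_i\Big)\ \ge\ \prod_i T(R_i,C_i)^{\alpha_i}
\]
for all convex combinations with integer margins. We refer to the affirmative answer as Barvinok's conjecture.

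The exact results we know concern margins that lie on a line. Log-concavity in root directions follows from the theory of Lorentzian polynomials; see Br\"and\'en, Leake and Pak~\cite{blp}. We also recall a 2026 announcement by Leake and Mohammadi Yekta~\cite{lmy} of log-concavity along all lines, for totally unimodular systems. We have not been able to check that reference, and we claim no priority for that statement. On a lattice, concavity along lines is strictly weaker than the conjecture. For example, it says nothing directly about the triangle with vertices $(1,0),(0,1),(-1,-1)$ and its centroid. This paper is about convex combinations that are not collinear.

Our method shares the idea of swapping with the work of Farber, Hopkins and Trongsiriwat~\cite{fht}. They superimpose two families of paths and exchange part of one family with part of the other. This preserves weight and moves the endpoints, and so it yields quadratic relations such as the octahedron recurrence. In their setting, planarity and a bottleneck single out the part to be exchanged. For flows in a general network there is no canonical part. We choose it at random, by optimal transport and maximum entropy, and obtain an inequality in place of an identity.

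After fixing notation in \S\ref{sec:defs}, we prove this inequality in \S\ref{sec:swap} for an arbitrary integer matrix. In \S\ref{sec:octa} we combine it with the tiling of space by tetrahedra and octahedra, and prove the conjecture for \emph{every network} when the excess varies at no more than four vertices (Theorem~\ref{thm:four}). In \S\ref{sec:planar} we exchange parts of many flows at once, and prove the conjecture for \emph{every planar network} and all excesses (Theorem~\ref{thm:planar}). Section~\ref{sec:tables} specializes these results to tables and treats nonbipartite graphs, whose incidence matrices are not totally unimodular.

We do not prove the full conjecture. It remains open for nonplanar networks with five or more varying excesses, and Example~\ref{ex:five} shows where the argument of \S\ref{sec:octa} stops.

\section{Weighted flows: definitions and notation} \label{sec:defs}

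Write $|x|$ for the $\ell^1$-norm of a vector and $e_v$ for a standard basis vector. For $x,y\in\Z^E$, let $[x,y]$ be the set of $u\in\Z^E$ such that $u_e$ lies weakly between $x_e$ and $y_e$ for all $e$. Then $|x-u|+|u-y|\ge|x-y|$, with equality exactly when $u\in[x,y]$.

A \emph{weight} is a function $\omega\colon\Z\to\R_{\ge0}$ whose support is a finite nonempty interval, and which satisfies $\omega(k)^2\ge\omega(k-1)\omega(k+1)$ for all $k$. A \emph{system} is an integer matrix $A$, with rows indexed by $V$ and columns by $E$, together with a weight $\omega_e$ for each $e\in E$. For $x\in\Z^E$ and $b\in\Z^V$ put
\[
\omega(x):=\prod_{e\in E}\omega_e(x_e),\qquad
\Flow(b):=\{x\in\Z^E\colon Ax=b,\ \omega(x)>0\},\qquad
Z(b):=\sum_{x\in\Flow(b)}\omega(x).
\]
A \emph{network} is a system in which $A$ is the incidence matrix of a directed graph $(V,E)$, so that $(Ax)_v$ is the outflow minus the inflow at $v$. We call $Ax$ the \emph{excess} of the flow $x$. The network is \emph{planar} if its graph is.

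Barvinok considered geometric weights. We state his conjecture for all weights in the above sense.

\begin{conj}[Barvinok] \label{conj:main}
In any network, let $b,b_1,\dots,b_m\in\Z^V$ satisfy $b=\sum_i\alpha_ib_i$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. Then
\begin{equation}\label{eq:main}
Z(b)\ \ge\ \prod_{i=1}^m Z(b_i)^{\alpha_i}.
\end{equation}
\end{conj}

In proving~\eqref{eq:main} we may assume that every $Z(b_i)$ is positive.

\begin{example} \label{ex:running}
Direct the edges of $K_{p,q}$ from rows to columns. Given $W=(w_{ij})$ with nonnegative entries, delete the edges with $w_{ij}=0$, and give the others the weight $k\mapsto w_{ij}^k$ on $\{0,\dots,M\}$. If $M$ is at least every margin under consideration, then $Z(R,-C)$ is
\[
T(R,C;W):=\sum_x\prod_{i,j}w_{ij}^{x_{ij}},
\]
summed over the tables with margins $R,C$. Taking $M=1$ gives the corresponding sum over $0$--$1$ matrices. Our running example is $K_{2,3}$ with all $w_{ij}=1$. There $T((2,1),(1,1,1))=3$ and $T((1,1),(1,1,0))=2$.
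\end{example}

\begin{lemma} \label{lem:balance}
Let $\omega$ be a weight.
\begin{enumerate}
\item[(a)] If $l$ lies between $k$ and $k'$, then $\omega(l)\,\omega(k+k'-l)\ge\omega(k)\,\omega(k')$.
\item[(b)] If $k_1+\dots+k_m=l_1+\dots+l_m$ and $|l_i-l_j|\le1$ for all $i,j$, then $\prod_i\omega(l_i)\ge\prod_i\omega(k_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the concavity of $\log\omega$ on its support. For (b), repeatedly take two of the $k_i$ that differ by at least $2$ and move each one step toward the other. By (a) the product does not decrease. The sum of squares drops, so the process ends, and it ends at a rearrangement of the $l_i$.
\end{proof}

All random variables below take finitely many values, and $H$ denotes Shannon entropy. We use two standard facts~\cite[Chapter~2]{ct}.
\begin{enumerate}
\item[(E1)] If $g\ge0$ has finite support and $g(X)>0$ almost surely, then $H(X)+\E\log g(X)\le\log\sum_xg(x)$. Equality holds when the law of $X$ is proportional to $g$.
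\item[(E2)] $H(X,Y,X')\le H(X,Y)+H(Y,X')-H(Y)$. Equality holds if and only if $X$ and $X'$ are conditionally independent given $Y$.
\end{enumerate}

\section{The flow-swapping inequality} \label{sec:swap}

In this section $A$ is any integer matrix. We want to turn a pair of flows $(x,y)$ into a pair $(u,v)$ with the same sum but different excesses. The following condition says that this is always possible.

\begin{definition}
Let $\gamma,\delta\in\Z^V$. The pair $(\gamma,\delta)$ \emph{splits} if, for every $\tau\in\Z^E$ with $A\tau=\gamma+\delta$, there is $\tau'\in[0,\tau]$ with $A\tau'=\gamma$.
\end{definition}

Replacing $\tau'$ by $\tau-\tau'$ shows that the condition is symmetric in $\gamma$ and $\delta$. This section establishes one theorem and three corollaries.

\begin{thm} \label{thm:swap}
The pair $(\gamma,\delta)$ splits if and only if
\begin{equation}\label{eq:swap}
Z(b)\,Z(b+\gamma+\delta)\ \le\ Z(b+\gamma)\,Z(b+\delta)
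\end{equation}
for every choice of weights and every $b\in\Z^V$.
\end{thm}

\begin{cor} \label{cor:coeff}
Let $Z(b;w):=\sum_{x\in\Flow(b)}\omega(x)\prod_ew_e^{x_e}$, a Laurent polynomial in variables $w_e$. If $(\gamma,\delta)$ splits, then
\[
Z(b+\gamma;w)\,Z(b+\delta;w)-Z(b;w)\,Z(b+\gamma+\delta;w)
\]
has nonnegative coefficients.
\end{cor}

\begin{cor}[Rhombus inequalities] \label{cor:rhombus}
In a network, let $i,j,k$ be distinct vertices and let $\epsilon=\pm1$. Then for all $b$,
\[
Z(b)\,Z\big(b+\epsilon(2e_i-e_j-e_k)\big)\ \le\ Z\big(b+\epsilon(e_i-e_j)\big)\,Z\big(b+\epsilon(e_i-e_k)\big).
\]
\end{cor}

\begin{cor}[Lines; cf.~\cite{lmy}] \label{cor:lines}
If $A$ is totally unimodular, then for all $b,\beta\in\Z^V$ the sequence $k\mapsto Z(b+k\beta)$ is log-concave with no internal zeros.
\end{cor}

\begin{remark}
Theorem~\ref{thm:swap} resembles the four functions theorem of Ahlswede and Daykin~\cite{ad}, but it uses no lattice operations. Two other ideas influenced the proof. One is the use of commuting steps in Pl\"unnecke's inequality~\cite{ruzsa}. The other is the convexity of entropy along optimal transport on the hypercube~\cite{ov}. Rhombus inequalities for the coefficients of ternary stable polynomials are due to Speyer~\cite{speyer05}. The generating functions in Corollary~\ref{cor:rhombus} need not be stable.
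\end{remark}

Assume that $(\gamma,\delta)$ splits, and fix weights and $b$. We may suppose that the left side of~\eqref{eq:swap} is positive. Put
\[
\mathcal X:=\Flow(b),\quad \mathcal Y:=\Flow(b+\gamma+\delta),\quad \mathcal U:=\Flow(b+\gamma),\quad \mathcal V:=\Flow(b+\delta).
\]
Let $\mu$ and $\nu$ be the probability measures on $\mathcal X$ and $\mathcal Y$ proportional to $\omega$. Let $d$ be the minimum of $\E|x-y|$ over all couplings $(x,y)$ of $\mu$ and $\nu$.

For $\mathcal M\in\{\mathcal U,\mathcal V\}$, an \emph{$\mathcal M$-plan} is the law of a triple $(x,z,y)\in\mathcal X\times\mathcal M\times\mathcal Y$ in which $x$ has law $\mu$ and $y$ has law $\nu$. Its \emph{cost} is $\E(|x-z|+|z-y|)$. A plan of cost $d$ is called \emph{tight}.

\begin{framed}
\begin{center}{\bf The random swap}\end{center}
\noindent 1. Among the tight $\mathcal U$-plans, take one of maximum entropy.\\
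2. Sample $(x,u,y)$ from this plan.\\
3. Put $v:=x+y-u$, and replace the pair $(x,y)$ by $(u,v)$.
\end{framed}

\begin{example}
In the running example, take $(R,C)=((0,1),(0,0,1))$ for $\mathcal X$ and $((2,1),(1,1,1))$ for $\mathcal Y$. Let $\gamma$ add one to row $1$ and column $1$, and let $\delta$ add one to row $1$ and column $2$. Then $\mathcal X$ has one element and $\mathcal Y$ has three, while $\mathcal U$ and $\mathcal V$ have two each. One possible swap is
\[
\left(\begin{pmatrix}0&0&0\\0&0&1\end{pmatrix},\begin{pmatrix}0&1&1\\1&0&0\end{pmatrix}\right)
\longmapsto
\left(\begin{pmatrix}0&0&1\\1&0&0\end{pmatrix},\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix}\right),
\]
and~\eqref{eq:swap} reads $1\cdot3\le2\cdot2$.
\end{example}

The next four claims show that the construction makes sense and does not lose entropy.

\begin{claim} \label{claim:tight}
Tight $\mathcal U$-plans exist. An $\mathcal M$-plan is tight if and only if $\E|x-y|=d$ and $z\in[x,y]$ almost surely.
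\end{claim}
\begin{proof}
The second assertion follows from $\E(|x-z|+|z-y|)\ge\E|x-y|\ge d$. For the first, take a coupling with $\E|x-y|=d$. For each pair $(x,y)$, splitting applied to $\tau=y-x$ gives $u\in[x,y]$ with $Au=b+\gamma$. Since the supports of the weights are intervals, $\omega(u)>0$, and so $u\in\mathcal U$.
\end{proof}

The tight $\mathcal U$-plans form a nonempty compact set, so one of them has maximum entropy.

\begin{claim} \label{claim:inv}
The involution $(x,z,y)\mapsto(x,x+y-z,y)$ induces an entropy-preserving bijection between tight $\mathcal U$-plans and tight $\mathcal V$-plans.
\end{claim}
\begin{proof}
It fixes $x$ and $y$, and it exchanges $[x,y]\cap\mathcal U$ with $[x,y]\cap\mathcal V$. Now apply Claim~\ref{claim:tight}.
\end{proof}

\begin{claim} \label{claim:markov}
In the random swap, $x$ and $y$ are conditionally independent given $u$, and also given $v$.
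\end{claim}
\begin{proof}
Form a new plan by sampling $u$, and then sampling $x$ and $y$ independently from their conditional laws given $u$. The laws of $(x,u)$ and of $(u,y)$ do not change. Hence the new plan is a $\mathcal U$-plan with the same cost, so it is tight. Its entropy is $H(x,u)+H(u,y)-H(u)$. By maximality and (E2), this equals $H(x,u,y)$, and $x,y$ are conditionally independent given $u$.

By Claim~\ref{claim:inv}, the law of $(x,v,y)$ has maximum entropy among tight $\mathcal V$-plans. So the same argument applies to $v$.
\end{proof}

\begin{claim} \label{claim:entropy}
$H(u)+H(v)\ge H(x)+H(y)$.
\end{claim}
\begin{proof}
Since $x+y=u+v$, any three of $x,y,u,v$ determine the fourth. All four triples therefore have the same entropy $h$. Claim~\ref{claim:markov} gives the two equalities below, and (E2) gives the two inequalities:
\begin{align*}
h&=H(x,u)+H(y,u)-H(u), & h&\le H(x,u)+H(x,v)-H(x),\\
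h&=H(x,v)+H(y,v)-H(v), & h&\le H(y,u)+H(y,v)-H(y).
\end{align*}
Add each column and compare. The entropies of pairs cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Suppose $(\gamma,\delta)$ splits. Almost surely $u\in[x,y]$, so $\omega(u)\omega(v)\ge\omega(x)\omega(y)$ by Lemma~\ref{lem:balance}(a). Using (E1) and Claim~\ref{claim:entropy},
\begin{align*}
\log\big(Z(b)Z(b+\gamma+\delta)\big)&=H(x)+H(y)+\E\log\big(\omega(x)\omega(y)\big)\\
&\le H(u)+H(v)+\E\log\big(\omega(u)\omega(v)\big)\\
&\le\log\big(Z(b+\gamma)Z(b+\delta)\big).
\end{align*}
Conversely, suppose some $\tau$ violates the splitting condition. Let $\omega$ be the indicator function of $[0,\tau]$ and let $b=0$. Then the left side of~\eqref{eq:swap} is at least $1$, while $Z(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coeff}]
Consider the coefficient of $\prod_ew_e^{s_e}$. We may assume that $As=2b+\gamma+\delta$ and that no function $\omega'_e(k):=\omega_e(k)\omega_e(s_e-k)$ is identically zero, since otherwise the coefficient vanishes in both products. The $\omega'_e$ are weights. Let $Z'$ be the corresponding count. The coefficient in question is $Z'(b+\gamma)-Z'(b)$. The map $x\mapsto s-x$ shows that $Z'(b)=Z'(b+\gamma+\delta)$ and $Z'(b+\gamma)=Z'(b+\delta)$. So Theorem~\ref{thm:swap} gives $Z'(b)^2\le Z'(b+\gamma)^2$.
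\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rhombus}]
Let $A\tau=2e_i-e_j-e_k$. Replace each edge $e$ by $|\tau_e|$ parallel arcs, reversed if $\tau_e<0$. These arcs decompose into directed cycles, a path from $i$ to $j$, and a path from $i$ to $k$. The first path gives $\tau'\in[0,\tau]$ with $A\tau'=e_i-e_j$. Thus $(e_i-e_j,e_i-e_k)$ splits. Negating $\tau$ handles $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
Let $p,q$ be positive integers and let $A\tau=(p+q)\beta$. The polytope of real vectors $\tau'$ between $0$ and $\tau$ with $A\tau'=p\beta$ contains $\frac p{p+q}\tau$. By total unimodularity its vertices are integral~\cite[\S19.1]{schrijver}. So $(p\beta,q\beta)$ splits. Theorem~\ref{thm:swap} with $p=q=1$ gives log-concavity, and with general $p,q$ it excludes internal zeros.
\end{proof}

\section{Four terminals and the octahedron} \label{sec:octa}

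Corollary~\ref{cor:rhombus} says that $\log Z$ is a hive, in the sense of Knutson and Tao~\cite{kt}, when the excess varies at three vertices. With four vertices we meet the lattice on which the octahedron recurrence lives. Rhombus inequalities on this lattice were studied by Henriques and Kamnitzer~\cite{hk}, for functions obeying the tropical recurrence. The function $\log Z$ need not obey that recurrence, but we do not need it to.

\begin{thm} \label{thm:four}
In any network, \eqref{eq:main} holds whenever $b_1,\dots,b_m$ agree outside a set of four vertices.
\end{thm}

Let $\Pi:=\{x\in\R^4\colon x_1+x_2+x_3+x_4=0\}$. The planes $x_i\in\Z$ cut $\Pi$ into the cells $(c+[0,1]^4)\cap\Pi$, where $c\in\Z^4$ has coordinate sum $-1$, $-2$ or $-3$. If the sum is $-2$, the cell is an octahedron with vertices $c+e_i+e_j$ for $i\ne j$. Otherwise it is a tetrahedron. Each triangular face separates an octahedron from a tetrahedron. For a positive integer $K$, the convex set $P:=\Pi\cap[-K,K]^4$ is a union of cells.

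\begin{lemma} \label{lem:octa}
Suppose $f\colon P\cap\Z^4\to\R$ satisfies
\[
f(q)+f\big(q+\epsilon(2e_i-e_j-e_k)\big)\le f\big(q+\epsilon(e_i-e_j)\big)+f\big(q+\epsilon(e_i-e_k)\big)
\]
for all distinct $i,j,k$ and $\epsilon=\pm1$, whenever the four points lie in $P$. Then $f$ extends to a concave function on $P$.
\end{lemma}
\begin{proof}
On each cell, let $\hat f$ be the least concave function that is at least $f$ at the vertices. It equals $f$ at the vertices and is affine on each triangular face. Hence $\hat f$ is a continuous, piecewise affine extension of $f$, concave on each cell.

A generic segment in $P$ passes from cell to cell only through the relative interiors of triangular faces. By continuity, it is enough to check that $\hat f$ is concave across each such face.

Let $F$ be a face shared by an octahedron $O$ and a tetrahedron $S$ in $P$, and let $p$ be the vertex of $S$ not in $F$. The domains of linearity of $\hat f$ in $O$ are convex hulls of vertices of $O$, and one three-dimensional domain contains $F$. Let $\ell$ be the affine function that agrees with $\hat f$ there. Then $\ell=f$ at the three vertices of $F$ and at some fourth vertex $q$ of $O$. Since $\hat f$ is affine on $S$, concavity across $F$ means that $f(p)\le\ell(p)$.

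After permuting coordinates there are two cases.
\begin{enumerate}
\item $F$ lies in the plane $x_1=c_1+1$. Its vertices are $c+e_1+e_j$ for $j=2,3,4$, and $p=c+2e_1$. We may take $q=c+e_2+e_3$. Then $p=q+2e_1-e_2-e_3$, and the points $r=q+e_1-e_2$ and $r'=q+e_1-e_3$ are vertices of $F$.
\item $F$ lies in the plane $x_1=c_1$. Its vertices are $c+e_j+e_k$ for $2\le j<k\le4$, and $p=c-e_1+e_2+e_3+e_4$. We may take $q=c+e_1+e_4$. Then $p=q-(2e_1-e_2-e_3)$, and the points $r=q-(e_1-e_2)$ and $r'=q-(e_1-e_3)$ are vertices of $F$.
\end{enumerate}
In both cases $p=r+r'-q$, and the hypothesis gives
\[
f(p)\le f(r)+f(r')-f(q)=\ell(r)+\ell(r')-\ell(q)=\ell(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Adding isolated vertices if necessary, call the four vertices $1,2,3,4$. As $Z(b_i)>0$, the coordinates of each $b_i$ sum to zero. So we may regard $b_i-b_1$ and $b-b_1$ as lattice points of $\Pi$. Choose $K$ so that they all lie in $P$.

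For $0<\eta<1$, add three new edges, from vertex $1$ to each of $2,3,4$. Give each the weight $k\mapsto\eta^{|k|}$ on $\{-K,\dots,K\}$, and let $Z_\eta$ be the count for the new network. For $x\in P\cap\Z^4$, a flow with excess $b_1$ extends to one with excess $b_1+x$ by sending $-x_j$ units along the new edge into $j$. Hence $f(x):=\log Z_\eta(b_1+x)$ is finite on $P\cap\Z^4$.

By Corollary~\ref{cor:rhombus} and Lemma~\ref{lem:octa}, $f$ has a concave extension. Jensen's inequality gives~\eqref{eq:main} for $Z_\eta$. Finally, $Z_\eta\to Z$ pointwise as $\eta\to0$.
\end{proof}

\section{Planar networks and level lines} \label{sec:planar}

In a planar network we can exchange parts of any number of flows at once, and there is no restriction on where the excess varies.

\begin{thm} \label{thm:planar}
Conjecture~\ref{conj:main} holds for every planar network.
\end{thm}

A circulation in a plane graph is a family of noncrossing closed curves, the level lines of a height function on the faces. Given $m$ height functions, we add them and deal the level lines of the sum cyclically to $m$ new functions. To be precise, for $y^1,\dots,y^m\in\Z^n$ and $0\le j\le m-1$ define $D_j(y^1,\dots,y^m)\in\Z^n$ by
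\[
D_j(y^1,\dots,y^m)_a:=\Big\lfloor\frac{y^1_a+\dots+y^m_a+j}{m}\Big\rfloor .
\]
By Hermite's identity, $\sum_jD_j=\sum_iy^i$. Dealing is not injective, and the next lemma takes the place of injectivity.

\begin{lemma} \label{lem:deal}
Let $f_1,\dots,f_m,g_0,\dots,g_{m-1}\colon\Z^n\to\R_{\ge0}$ have finite support. Suppose that
\[
\prod_{i=1}^mf_i(y^i)\le\prod_{j=0}^{m-1}g_j\big(D_j(y^1,\dots,y^m)\big)
\]
for all $y^1,\dots,y^m$. Then $\prod_i\big(\sum f_i\big)\le\prod_j\big(\sum g_j\big)$.
\end{lemma}

\begin{remark}
For $m=2$ this is the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{kl}; see also~\cite{hks}. Its proof by monotone coupling and entropy is due to Gozlan, Roberto, Samson and Tetali~\cite{grst}. For general $m$ it is a relative of the $2m$ functions theorem~\cite{rs,ak}. We give a direct proof, which uncrosses intervals as one uncrosses paths.
\end{remark}

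\begin{proof}[Proof of Lemma~\ref{lem:deal}]
The case $n=0$ is trivial. The first $n-1$ coordinates of $D_j$ depend only on the first $n-1$ coordinates of the $y^i$. So the case $n=1$ shows that the hypothesis survives when every function is summed over its last coordinate. By induction, it suffices to treat $n=1$.

We may assume that no $f_i$ is identically zero. After translating all the functions by the same integer, the $f_i$ are supported in $\{0,\dots,K\}$. Let $p_i:=f_i/\sum f_i$, and define cut points
\[
t_{i,k}:=\sum_{y<k}p_i(y)\qquad(0\le k\le K+1).
\]
Let $\xi$ be uniform on $(0,1)$, and let $Y_i$ be the number of $k\in\{1,\dots,K\}$ with $t_{i,k}\le\xi$. Then $Y_i$ has law $p_i$. Put $W_j:=D_j(Y_1,\dots,Y_m)$. We claim that
\begin{equation}\label{eq:deal}
\sum_iH(Y_i)\le\sum_jH(W_j).
\end{equation}

List the points $t_{i,k}$ with $1\le k\le K$, with multiplicity, as $s_1\le\dots\le s_{mK}$. Set $s_r:=0$ for $r\le0$ and $s_r:=1$ for $r>mK$. The sum $Y_1+\dots+Y_m$ counts the $r\in\{1,\dots,mK\}$ with $s_r\le\xi$. Hence, for $0\le k\le K$, we have $W_j=k$ exactly when $s_{mk-j}\le\xi<s_{m(k+1)-j}$. With $\phi(t):=-t\log t$, this gives
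\[
\sum_iH(Y_i)=\sum_{i=1}^m\sum_{k=0}^K\phi(t_{i,k+1}-t_{i,k}),\qquad
\sum_jH(W_j)=\sum_{r=1-m}^{mK}\phi(s_{r+m}-s_r).
\]
Each sum runs over a family of $m(K+1)$ intervals. The two families have the same multiset of left endpoints, namely $s_{1-m},\dots,s_{mK}$. They also have the same multiset of right endpoints, namely $s_1,\dots,s_{mK+m}$. In the second family these endpoints are matched in increasing order.

Start with the first family. Whenever it contains intervals $[l,r]$ and $[l',r']$ with $l<l'\le r'<r$, swap their right endpoints. The two new lengths lie between the two old ones and have the same sum. As $\phi$ is concave, the total does not decrease. Each swap strictly increases the sum of the products of matched endpoints, so the process ends. It ends with the endpoints matched in increasing order, which proves~\eqref{eq:deal}.

Now (E1), \eqref{eq:deal} and the hypothesis give
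\begin{align*}
\sum_i\log\sum f_i&=\sum_iH(Y_i)+\E\log\prod_if_i(Y_i)\\
&\le\sum_jH(W_j)+\E\log\prod_jg_j(W_j)\le\sum_j\log\sum g_j .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The probability vectors $(\alpha_i)$ with $\sum_i\alpha_ib_i=b$ form a rational polytope. The logarithm of the right side of~\eqref{eq:main} is linear on this polytope, so its maximum is attained at a rational point. After repeating some $b_i$ and discarding others, it is therefore enough to prove
\[
\prod_{i=1}^mZ(b_i)\le Z(b)^m\qquad\text{when }b_1+\dots+b_m=mb.
\]
Since $Z$ is multiplicative over components, we may assume that the graph is connected. As $Z(b_i)>0$, each $b_i$ has coordinate sum zero, and so does $b$.

Fix a spanning tree. Every integer vector with coordinate sum zero is the excess of a unique flow supported on the tree. This flow is integral and depends linearly on the vector. Let $c^1,\dots,c^m,c$ be the tree flows for $b_1,\dots,b_m,b$. Then $c^1+\dots+c^m=mc$.

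Fix a plane embedding with $n$ bounded faces. Regard $y\in\Z^n$ as a function on all faces that vanishes on the outer face. Define
\[
(\nabla y)_e:=y_{L(e)}-y_{R(e)},
\]
where $L(e)$ and $R(e)$ are the faces to the left and right of $e$. By planar duality, $\nabla$ is a bijection from $\Z^n$ onto the integer circulations. Hence the functions
\[
f_i(y):=\omega(c^i+\nabla y),\qquad g(y):=\omega(c+\nabla y)
\]
have finite support, with $\sum f_i=Z(b_i)$ and $\sum g=Z(b)$.

We check the hypothesis of Lemma~\ref{lem:deal} with every $g_j=g$. Given $y^1,\dots,y^m$, put $z^j:=D_j(y^1,\dots,y^m)$. Fix an edge $e$, and let $a:=\sum_i(\nabla y^i)_e$. Then $(\nabla z^j)_e$ is the difference of the floors of two numbers that differ by $a/m$. So it equals $\lfloor a/m\rfloor$ or $\lceil a/m\rceil$. Thus the $m$ integers $c_e+(\nabla z^j)_e$ differ from one another by at most $1$. Their sum is $mc_e+a$, which is also the sum of the integers $c^i_e+(\nabla y^i)_e$. By Lemma~\ref{lem:balance}(b),
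\[
\prod_i\omega_e\big(c^i_e+(\nabla y^i)_e\big)\le\prod_j\omega_e\big(c_e+(\nabla z^j)_e\big).
\]
Multiplying over all edges gives $\prod_if_i(y^i)\le\prod_jg(z^j)$. Lemma~\ref{lem:deal} now finishes the proof.
\end{proof}

\begin{remark}
Speyer~\cite{speyer26} recently showed that counting the fibers of an $L$-convex set gives an $L$-log-concave function. Height functions on faces form sets of this kind. Here, however, the excess shifts the constraints edge by edge, and is not itself a set of heights.
\end{remark}

\section{Contingency tables and regular graphs} \label{sec:tables}

We return to Barvinok's original setting. Applying Theorems~\ref{thm:four} and~\ref{thm:planar} to Example~\ref{ex:running} gives the following.

\begin{cor} \label{cor:tables}
Let $(R,C)=\sum_i\alpha_i(R_i,C_i)$ be a convex combination of integer margins, with $(R,C)$ integral. Let $W$ be a nonnegative matrix. Then
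\[
T(R,C;W)\ \ge\ \prod_iT(R_i,C_i;W)^{\alpha_i}
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] The bipartite graph of the nonzero entries of $W$ is planar.
\item[(b)] At most four of the row and column sums depend on $i$.
\end{enumerate}
The same holds for $0$--$1$ matrices, and for tables with arbitrary upper bounds on the entries.
\end{cor}

Part (a) includes all tables with two rows. Part (b) includes all tables with at most four rows when the column sums are fixed.

Theorem~\ref{thm:swap} does not require total unimodularity, so it also applies to the unsigned incidence matrix of an arbitrary graph. In that case $Z(b)$ is a weighted count of multigraphs with degree sequence $b$.

\begin{thm} \label{thm:graphs}
Let $A$ be the unsigned vertex--edge incidence matrix of a loopless graph. If every coordinate of $\beta$ is even, then $Z(b-\beta)\,Z(b+\beta)\le Z(b)^2$ for all weights and all $b$.
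\end{thm}
\begin{proof}
By Theorem~\ref{thm:swap}, it suffices to show that $(\beta,\beta)$ splits. Let $A\tau=2\beta$. Replace each edge $e$ by $|\tau_e|$ copies carrying the sign of $\tau_e$. At each vertex $v$, pair positive half-edges with negative ones as far as possible. This leaves $2|\beta_v|$ unpaired half-edges, all with the sign of $\beta_v$. Following the pairings decomposes the copies into closed trails and trails joining unpaired half-edges.

Regard the latter trails as the edges of a multigraph $G'$, with loops allowed. The degree of $v$ in $G'$ is $2|\beta_v|$, a multiple of $4$. So each component of $G'$ has an Euler circuit of even length. Taking every second edge of each circuit selects exactly $|\beta_v|$ half-edges at $v$. Let $\tau'$ be the signed sum of the selected trails. Then $\tau'\in[0,\tau]$. Paired half-edges cancel, so $A\tau'=\beta$.
\end{proof}

\begin{cor}
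Let $F_k$ be the number of $k$-regular spanning subgraphs of a finite simple graph. Then $F_k^2\ge F_{k-2}F_{k+2}$. In particular, this holds for the number of labeled $k$-regular graphs on a given vertex set.
\end{cor}

This is Theorem~\ref{thm:graphs} with all weights equal to the indicator of $\{0,1\}$ and $\beta=(2,\dots,2)$. The parity condition cannot be dropped: two disjoint triangles have $F_0=F_2=1$ and $F_1=0$.

We finish by showing why the argument of \S\ref{sec:octa} does not reach five vertices.

\begin{example} \label{ex:five}
In the running example, the margins $((2,1),(1,1,1))$ and $((0,0),(0,0,0))$ have $3$ tables and $1$ table. Their midpoint $((1,\frac12),(\frac12,\frac12,\frac12))$ is the center of an octahedron of integer margins. The diagonals of this octahedron join $((1,0),(1,0,0))$ to $((1,1),(0,1,1))$, up to permuting columns. These two margins have $1$ table and $2$ tables. So the concave envelope of $\log T$ on the octahedron takes the value $\frac12\log2$ at the center. Any concave extension of $\log T$ is at least $\frac12\log3$ there.
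\end{example}

This network is planar, so a concave extension exists by Theorem~\ref{thm:planar}. But it cannot be assembled cell by cell as in Lemma~\ref{lem:octa}. The smallest tables not covered by Corollary~\ref{cor:tables} are $3\times3$, with all $w_{ij}>0$ and at least five varying margins.

\begin{thebibliography}{99}
\bibitem{ak} R. Aharoni and U. Keich. A generalization of the Ahlswede--Daykin inequality. \emph{Discrete Math.} 152 (1996).
\bibitem{ad} R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem{barvinok} A. Barvinok. Brunn--Minkowski inequalities for contingency tables and integer flows. \emph{Adv. Math.} 211 (2007).
\bibitem{blp} P. Br\"and\'en, J. Leake and I. Pak. Lower bounds for contingency tables via Lorentzian polynomials. \emph{Israel J. Math.} 253 (2023).
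\bibitem{ct} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.
\bibitem{fht} M. Farber, S. Hopkins and W. Trongsiriwat. Interlacing networks: birational RSK, the octahedron recurrence, and Schur function identities. \emph{J. Combin. Theory Ser. A} 133 (2015).
\bibitem{grst} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali. Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).
\bibitem{hks} D. Halikias, B. Klartag and B. A. Slomka. Discrete variants of Brunn--Minkowski type inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021).
\bibitem{hk} A. Henriques and J. Kamnitzer. The octahedron recurrence and $\mathfrak{gl}_n$ crystals. \emph{Adv. Math.} 206 (2006).
\bibitem{kl} B. Klartag and J. Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.} 247 (2019).
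\bibitem{kt} A. Knutson and T. Tao. The honeycomb model of $GL_n(\mathbb C)$ tensor products I. \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{lmy} J. Leake and M. Mohammadi Yekta. Preprint on log-concavity and counting for totally unimodular polytopes, 2026. Cited from memory; not used in any proof.
\bibitem{ov} Y. Ollivier and C. Villani. A curved Brunn--Minkowski inequality on the discrete hypercube. \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{rs} Y. Rinott and M. Saks. Correlation inequalities and a conjecture for permanents. \emph{Combinatorica} 13 (1993).
\bibitem{ruzsa} I. Z. Ruzsa. An application of graph theory to additive number theory. \emph{Scientia Ser. A} 3 (1989).
\bibitem{schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{speyer05} D. E. Speyer. Horn's problem, Vinnikov curves, and the hive cone. \emph{Duke Math. J.} 127 (2005).
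\bibitem{speyer26} D. E. Speyer. $L$-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy. arXiv:2601.05007, 2026.
\end{thebibliography}

\end{document}
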